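# Complete asymptotic expansions for the singular Yamabe problem at rough conical boundary points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Wang and Xie expanded solutions of the singular Yamabe problem at a curved Lipschitz conical boundary point up to the first indicial root $\mu_1$. We obtain the expansion to every order, for every smooth background metric, and identify all of its free coefficients. The cone may have fractal boundary or boundary of higher codimension, and in dimension three it is arbitrary. The straightening map need only be bi-Lipschitz with a Taylor expansion at the vertex.

## 1. Introduction

Let $n\ge3$ and
$$\beta=\tfrac{n-2}{2},\qquad p=\tfrac{n+2}{n-2},\qquad \kappa=\tfrac{n(n-2)}4,\qquad L_g=\Delta_g-\tfrac{n-2}{4(n-1)}S_g .$$
Thus $(p-1)\beta=2$ and $(p-1)\kappa=n$. The metric $u^{2/\beta}g$ has scalar curvature $-n(n-1)$ exactly when
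$$L_gu=\kappa u^p. \tag{1}$$

### Previous results

At a smooth boundary, solutions that blow up have complete expansions [LN, Maz, ACF]. At a conical point, one compares $u$ with the solution $u_V$ in the tangent cone $V$. The best previous results are the following.

- For the **flat metric and an exact cone** over a Lipschitz spherical domain, Han, Jiang and Shen [HJS] expanded $u/u_V$ to all orders, extending [J]. In this flat setting, and with additional boundary regularity, Zhou [Z] constructed solutions with prescribed expansions. These arguments use decay of $u/u_V-1$ at the lateral boundary, which fails for curved cones [SWX, §5].
- For a **general metric and a curved Lipschitz cone** $\Phi(V)$, Shen, Wang and Xie [SWX] proved $u\circ\Phi/u_V=1+O(r)$ when $\Phi\in C^2$, extending [HS, SW]. For $\Phi\in C^3$ they obtained
$$u\circ\Phi/u_V=1+c_1(\theta)r+O(r^{\min(2,\mu_1)}),$$
with a logarithm if $\mu_1=2$. They also describe further integer-order terms for smoother $\Phi$. Their error is never better than $O(r^{\mu_1})$, and they note that formal calculation does not determine the coefficient of $r^{\mu_1}$.

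### Setting

For a domain $D\subsetneq\mathbb R^n$, put $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus D)$. Let $u_D$ be the maximal solution of $\Delta u=\kappa u^p$ in $D$, that is, the decreasing limit of the Loewner–Nirenberg solutions of a smooth exhaustion. It dominates every nonnegative subsolution, and $u_D\le(2/d)^\beta$.

We call $D$ **thick** if $u_D\ge c\,d^{-\beta}$ for some $c>0$. A *cone* is a set $V=\{r\theta:r>0,\ \theta\in\Sigma\}$, where $\Sigma\subsetneq\mathbb S^{n-1}$ is a domain. By Lemma 2.1, the following are thick:

- every cone in $\mathbb R^3$;
- every cone over a Lipschitz domain;
- every cone for which $\mathbb S^{n-1}\setminus\Sigma$ is a finite union of compact Ahlfors regular sets of dimensions greater than $(n-4)/2$.

The last threshold corresponds to $\dim\partial V>\beta$. For submanifolds, this is the condition for a complete solution to exist at all [LN, AM].

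Throughout, $D$ is thick, $0\in\partial D$, and $r=|y|$. The metric $g$ is smooth near $0$, with $g(0)=I$. The map $\Phi$ is a bi-Lipschitz homeomorphism of a ball $B_{R_0}$ onto a neighbourhood of $0$, with $\Phi(0)=0$. We put $\Omega=\Phi(D\cap B_{R_0})$.

A **complete local solution** is a positive solution of (1) in $\Omega\cap U$, for some open $U$ with $0\in U\subset\Phi(B_{R_0})$, such that every curve in $\Omega\cap U$ converging to a point of $\partial\Omega\cap U$ has infinite length in $u^{2/\beta}g$. The solutions considered in [SWX] are complete by Lemma 2.3. In Theorems A and C, the constants depend on $u$ only through $U$.

If $D=V$ is a cone, scaling gives $u_V=r^{-\beta}\xi(\theta)$. Thickness then means that $\rho:=\xi^{-1/\beta}\asymp\operatorname{dist}(\cdot,\partial\Sigma)$. Let $H$ be the Friedrichs extension of
$$-\Delta_\theta+\beta^2+p\kappa\rho^{-2}\qquad\text{on }C_c^\infty(\Sigma).$$
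Its form domain embeds in $H^1(\mathbb S^{n-1})$, so it has an orthonormal eigenbasis $\phi_j$ with
$$H\phi_j=\mu_j^2\phi_j,\qquad \beta<\mu_1<\mu_2\le\cdots\to\infty,\qquad\phi_1>0 .$$
For Lipschitz $\Sigma$, this $\mu_1$ is the one in [SWX]. Define
$$\psi_j=\phi_j/\xi,\qquad \mathcal M=\{\mu_j\},\qquad \mathcal E_\gamma=\operatorname{span}\{\psi_j:\mu_j=\gamma\}.$$
Let $\Pi_\gamma$ be the $L^2(\Sigma)$-orthogonal projection onto $\mathcal E_\gamma$. Put $\iota(\gamma)=1$ if $\gamma\in\mathcal M$, and $\iota(\gamma)=0$ otherwise. Let $\mathcal I$ be the set of nonempty finite sums of the numbers $1,\mu_1,\mu_2,\dots$, with repetitions allowed. This set is locally finite.

For $a>0$, our regularity hypothesis is:

**$(H_a)$** There is a polynomial map $P$ with $P(0)=0$ and $\nabla P(0)=I$ such that $|\nabla\Phi-\nabla P|\le Cr^a$ almost everywhere.

If $\Phi\in C^{k+1,\alpha}$ and $\nabla\Phi(0)=I$, then $(H_{k+\alpha})$ holds.

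### New results

**Theorem A.** *Let $V$ be a thick cone and assume $(H_a)$, where $a>0$ is arbitrary. Every complete local solution satisfies, uniformly in $\theta\in\Sigma$ as $r\to0$,*
$$\frac{u(\Phi(r\theta))}{u_V(r\theta)}=1+\sum_{\gamma\in\mathcal I,\ \gamma\le a}\ \sum_{k=0}^{k_\gamma}c_{\gamma,k}(\theta)\,r^\gamma(-\log r)^k+O\big(r^a|\log r|^{\iota(a)}\big). \tag{2}$$
*In particular, if $\Phi$ is smooth, there is an expansion to all orders. Moreover:*

1. *The $c_{\gamma,k}$ are smooth, and $\rho^l|\nabla^l c_{\gamma,k}|$ is bounded for every $l\ge0$. They are determined by $V$, $P$, the Taylor series of $g$ at $0$, and the finitely many **data** $\Pi_\mu c_{\mu,0}\in\mathcal E_\mu$ with $\mu\in\mathcal M$, $\mu<a$.*
2. *We have $k_\gamma=0$ for $\gamma<\mu_1$, and $k_{\mu_1}\le1$. If $\mu_1>1$, then $k_\gamma\le\gamma-1$ for all $\gamma$.*
3. *There is $\tau=\tau(V)>\beta$ such that $c_{\gamma,k}=O(\rho^\tau)$ unless $\gamma\in\mathbb N$ and $k=0$.*

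**Theorem B.** *Under the same hypotheses:*

1. *Every choice of the data in $\bigoplus_{\mu<a}\mathcal E_\mu$ is attained by a complete local solution.*
2. *Suppose $a>\mu_1$, and let $u\ge u'$ be complete local solutions with different germs at $0$. Then, for some $A>0$,*
$$\frac{(u-u')(\Phi(r\theta))}{u_V(r\theta)}=A\psi_1(\theta)r^{\mu_1}+o(r^{\mu_1}).$$

The leading-order estimate needs no conical structure.

**Theorem C.** *Let $D$ be any thick domain with $0\in\partial D$, and let $u$ be a complete local solution. If $\operatorname{ess\,sup}_{B_r}|\nabla\Phi-I|\to0$ as $r\to0$, then $u\circ\Phi/u_D\to1$ at $0$. If $0<a\le\beta$ and $|\nabla\Phi-I|+|g-I|\le Cr^a$, then $u\circ\Phi/u_D=1+O(r^a)$.*

### Comparison with [SWX]

Lemma 5.5 shows that $\mu_1>1$ unless $V$ is the complement of a ray in $\mathbb R^3$. Hence the cases $a=1$, $a=2$ and $2<a<3$ of Theorem A contain Theorems 1.1 and 1.2 of [SWX]. Theorem A is stronger even under their hypotheses. For $\Phi\in C^3$ and $\mu_1<2$, their error $O(r^{\mu_1})$ is replaced by
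$$\frac{u\circ\Phi}{u_V}=1+c_1(\theta)r+\sum_{\mu_j<2}A_j\psi_j(\theta)r^{\mu_j}+O\big(r^2|\log r|^{\iota(2)}\big),$$
and by Theorem B the constants $A_j$ can take any values.

The exponent $a$ in (2) is sharp. Take $g=I$, $u=u_V$ and $\Phi(y)=(1+r^a\sin\log r)y$. The left side of (2) is then $(1+r^a\sin\log r)^{-\beta}$. Cones that are not thick, which exist only for $n\ge4$, are not treated here.

The main tool is a sup-norm expansion for the linearized operator that requires no lateral decay of the right side (Proposition 5.2). It carries the inner–outer splitting of [SWX, Lemma 4.1], which rests on [GL], from $\Sigma$ to the whole cone. Lemma 5.1 and Step 1 of Proposition 4.1 remove the need for boundary regularity. The iteration in §6 follows the classical scheme of [K], as does [HJS], and §7 uses a contraction argument as in [Z].

## 2. Preliminaries

We write $\mathcal H^s_\infty$ for Hausdorff content.

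**Lemma 2.1.** *Suppose that for some $s>\beta$ and $c>0$ we have $\mathcal H^s_\infty(\overline B(z,\ell)\setminus D)\ge c\ell^s$ for all $z\in\partial D$ and $\ell>0$. Then $D$ is thick.*

*Proof.* Fix $y_0\in D$, rescale so that $d(y_0)=1$, and let $z$ be a nearest boundary point. Frostman's lemma [Mat, Theorem 8.8] gives a measure $\lambda$ on $\overline B(z,1)\setminus D$, of mass at least $c'>0$, with $\lambda(B(x,\ell))\le\ell^s$ for all balls.

Put $J_k(y)=\int|y-x|^{-k}d\lambda(x)$ and choose $m$ with $2\beta<m<\beta+s$. Since $0<m-\beta<s$, we have $J_{m-\beta}\le C$. Since $mp=(m+2)+(m-\beta)(p-1)$, Hölder's inequality gives
$$J_m^p\le J_{m+2}J_{m-\beta}^{p-1}\le CJ_{m+2}.$$
In $D$ we have $\Delta J_m=m(m-2\beta)J_{m+2}$. So $\eta J_m$ is a subsolution for a small $\eta>0$ independent of $y_0$, and $u_D(y_0)\ge\eta2^{-m}c'$. ∎

For cones in $\mathbb R^3$ take $s=1$, since the complement is a union of rays. For Lipschitz cones take $s=n$. For the third class of examples, the cone over an Ahlfors $k$-regular set is $(k+1)$-regular.

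**Notation.** Put $\delta=u_D^{-1/\beta}\asymp d$. Interior estimates on the balls $B(y,d(y)/2)$ give $d^l|\nabla^l\delta|\le C_l\delta$ throughout $D$. Note also that $d\le r$.

For a positive function $m$, we write $f\in\mathcal O(m)$ if $f$ is smooth in some $D\cap B_R$ and $d^l|\nabla^lf|\le C_lm$ there for all $l\ge0$. We write $M\in\mathrm{Op}(m)$ if
$$M=\sum_{|\alpha|\le2}e_\alpha\,\delta^{|\alpha|}\partial^\alpha \tag{3}$$
with all $e_\alpha\in\mathcal O(m)$. Ellipticity refers to the coefficients $e_\alpha$ with $|\alpha|=2$. Rescaled interior Schauder estimates give:

**(S)** Let $M\in\mathrm{Op}(1)$ be uniformly elliptic, and let $m$ vary by a bounded factor on each ball $B(y,d(y)/2)$. If $|w|\le Cm$ and $Mw\in\mathcal O(m)$, then $w\in\mathcal O(m)$.

The basic example is
$$\hat\Delta f:=u_D^{-p}\Delta(u_Df)-\kappa f=\delta^2\big(\Delta f+2\nabla\log u_D\cdot\nabla f\big). \tag{4}$$
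We also fix a smooth cutoff $\zeta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

The following maximum principle requires no boundary condition on $\partial D$.

**Lemma 2.2.** *Let $G\subset D$ be open. Let $M$ be an elliptic operator of the form (3) in $G$, with bounded $e_\alpha$ and $e_0\le-c<0$. Suppose $w\in C^2(G)\cap C(\overline G\cap D)$ is bounded above, $Mw\ge0$ in $G$, and $w\le0$ on $\partial G\cap D$. Then $w\le0$.*

*Proof.* The function $\Theta=K+\log((1+r^2)/\delta)$ tends to $+\infty$ at $\partial D$ and at infinity, and $\delta|\nabla\Theta|+\delta^2|\nabla^2\Theta|$ is bounded. For large $K$ we therefore have $\Theta>0$ and $M\Theta\le0$. If $w-\varepsilon\Theta$ were positive somewhere, it would have a positive maximum in $G$. At that point $M(w-\varepsilon\Theta)<0$, a contradiction. Let $\varepsilon\to0$. ∎

**Lemma 2.3.** *Let $u>0$ solve (1) in $\Omega\cap U$, and put $\ell(x)=\operatorname{dist}(x,\partial\Omega)$. Near $0$,*
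$$u\le C\ell^{-\beta},\qquad|\nabla\log u|\le C/\ell. \tag{5}$$
*If $\Omega$ is Lipschitz near $0$ and $u=+\infty$ on $\partial\Omega\cap U$, then $u\ge c\ell^{-\beta}$ near $0$. In particular, $u$ is a complete local solution.*

*Proof.* The quotient $\underline u/\overline u$ of a subsolution and a positive supersolution has no interior maximum $\lambda>1$. Indeed, at such a point we would have
$$0\ge L_g(\underline u-\lambda\overline u)\ge\kappa(\lambda^p-\lambda)\overline u^p>0 .$$

Fix $x$ near $0$ and write $\ell=\ell(x)$. The function $v=(2\ell/(\ell^2-|\cdot-x|^2))^\beta$ satisfies $|L_gv|\le Cv^p$ in $B(x,\ell)$, so a fixed multiple of it is a supersolution. This proves the first bound in (5). Now (1) is a linear equation with potential $O(\ell^{-2})$, and the Harnack inequality and the gradient estimate give the second bound.

In the Lipschitz case, there is a ball $B(z,c\ell)$ outside $\Omega$ with $|z-x|\le2\ell$. For a small fixed $\eta>0$, the function
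$$\eta\ell^{-\beta}\big(|(\cdot-z)/\ell|^{-n}-3^{-n}\big)$$
is a subsolution in $\Omega\cap B(z,3\ell)$, because $\Delta|y|^{-n}=2n|y|^{-n-2}$ and the rescaled $L_g$ is close to $\Delta$. Comparison gives the lower bound. ∎

## 3. Smoothing the straightening map

Assume $|\nabla\Phi-\nabla P|\le\omega(r)$ almost everywhere, where $P$ is as in $(H_a)$ and $\omega>0$ is nondecreasing with $\omega(0+)=0$. We use a Whitney-type regularization.

**Lemma 3.1.** *There is a bi-Lipschitz homeomorphism $\tilde\Phi$ between neighbourhoods of $0$ that equals $\Phi$ off $D$ and, near $0$, is a smooth diffeomorphism from $D$ onto $\Omega$. It satisfies $\tilde\Phi^*g-P^*g\in\mathcal O(\omega(2r))$, and*
$$u\circ\tilde\Phi/u\circ\Phi=1+O(\omega(2r)) \tag{6}$$
*for every positive solution $u$ of (1) in $\Omega\cap U$.*

*Proof.* Let $\Psi=\Phi-P$. Let $\varphi$ be a mollifier supported in $B_1$, and choose $c_0>0$ with $c_0\delta\le d/4$. Put $\tilde\Psi=\Psi$ off $D$, and
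$$\tilde\Psi(y)=\int\Psi(x)\,(c_0\delta(y))^{-n}\varphi\Big(\frac{y-x}{c_0\delta(y)}\Big)dx\qquad(y\in D).$$
To estimate derivatives at $y_0$, subtract the constant $\Psi(y_0)$ and differentiate the kernel. This gives
$$|\tilde\Psi-\Psi|\le\omega(2r)\,d,\qquad|\nabla^l\tilde\Psi|\le C_l\,\omega(2r)\,d^{1-l}\quad(l\ge1). \tag{7}$$

It follows that $\tilde\Psi$ has arbitrarily small Lipschitz constant on small balls about $0$. To see this, use the second bound when $|y-y'|<\frac12\max(d(y),d(y'))$, and otherwise use the first bound and the Lipschitz bound for $\Psi$. So $\tilde\Phi=P+\tilde\Psi$ is bi-Lipschitz near $0$, with open image.

Since $\ell(\Phi(y))\asymp d(y)$, (7) shows that $\tilde\Phi(y)\in\Omega$ for small $y\in D$. For $y\notin D$ we have $\tilde\Phi(y)=\Phi(y)\notin\Omega$. The estimate for the metric follows from (7) and the chain rule. Finally, (6) follows from (5) and (7). ∎

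Put $h=\tilde\Phi^*g$ and $W=u\circ\tilde\Phi/u_D$. Equation (1) becomes
$$\hat\Delta W+EW=\kappa(W^p-W),\qquad Ef:=u_D^{-p}(L_h-\Delta)(u_Df). \tag{8}$$

Suppose $h,h'\in\mathcal O(1)$ are uniformly positive and $h-h'\in\mathcal O(m)$. The coefficient of $\partial^\alpha$ in $L_h-L_{h'}$ then lies in $\mathcal O(md^{|\alpha|-2})$. Since $u_D^{1-p}=\delta^2$, we obtain
$$u_D^{-p}(L_h-L_{h'})(u_D\,\cdot)\in\mathrm{Op}(m). \tag{9}$$
In particular, $E\in\mathrm{Op}(\omega(2r)+r)$.

## 4. The leading term

**Proposition 4.1.** *If $u$ is a complete local solution, then $W\to1$ at $0$. If moreover $E\in\mathrm{Op}(r^\sigma)$ with $0<\sigma\le\beta$, then $W-1\in\mathcal O(r^\sigma)$.*

*Proof.* By (5), $W\le C$ and $d|\nabla\log W|\le C$. The operator $Q=\hat\Delta+E-(E1)$ has no zeroth-order term and is uniformly elliptic near $0$.

*Step 1: $W$ is bounded below.* For small $R$, define on $D\cap B_R$
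$$Y=\Big(\frac{2R\,\delta}{R^2-r^2}\Big)^\beta,\qquad F=W+Y .$$
Since $u_DY$ is the Loewner–Nirenberg solution of $B_R$, we have $\hat\Delta Y=\kappa(Y^p-Y)$.

Suppose $F(y)\le\varepsilon$. If $\varepsilon$ is small, then $d(y)\le R-|y|$, so the ball $B^*=\overline B(y,d(y)/4)$ lies in $D\cap B_R$. On $B^*$, with constants independent of $R$,
$$d|\nabla Y|+d^2|\nabla^2Y|\le CY,\qquad F\le CF(y).$$
The coefficients of $E$ tend to zero at $0$. So we can fix $R$ and $\varepsilon$ so small that, on $B^*$,
$$QF\le\kappa(F^p-F)+\tfrac\kappa4F\le-\tfrac\kappa2F .$$
Then $Q\log F\le-\kappa/2$. For a fixed small $c>0$, it follows that
$$Q\big(\log F+16c\,|\cdot-y|^2/d(y)^2\big)\le0\quad\text{on }B^* .$$
The minimum principle gives a point $y'\in\partial B^*$ with $F(y')\le e^{-c}F(y)$.

Iterating produces a polygonal path in $D\cap B_R$ with $F\le Ce^{-ck}$ on its $k$-th segment. This path has finite length for the line element $F^{1/\beta}\delta^{-1}|dy|$, which dominates both
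$$\frac{2R\,|dy|}{R^2-r^2}\qquad\text{and}\qquad(u\circ\tilde\Phi)^{1/\beta}|dy| .$$
The first of these is complete on $B_R$, so the path converges to a point of $B_R$. Since $W\to0$ along the path, the limit lies in $\partial D$. Finite length for the second line element then contradicts the completeness of $u$.

Thus $F>\varepsilon$ in $D\cap B_R$. Since $Y\to0$ at $0$, we get $W\ge\varepsilon/2$ near $0$. Interior estimates now give $W\in\mathcal O(1)$.

*Step 2: convergence.* The function $w=W-1$ satisfies
$$(Q-q)w=-(E1)W,\qquad q=\kappa\frac{W^p-W}{W-1}\ge q_0>0,\qquad q\in\mathcal O(1).$$
For $0<\sigma\le\beta$ we use the barrier $m=r^\sigma+K\delta^\sigma\asymp r^\sigma$. The case $\sigma=1$ is the barrier used in [SWX].

By (4), $\hat\Delta\delta^\beta=-\kappa\delta^\beta$, so $\hat\Delta\delta^\sigma\le0$ by concavity. Also
$$|\hat\Delta r^\sigma|\le C(\delta/r)r^\sigma\le\tfrac{q_0}4r^\sigma+C'\delta^\sigma .$$
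Taking $K=4C'/q_0$ gives $\hat\Delta m\le\frac{q_0}4m$. Hence $(Q-q)m\le-\frac{q_0}2m$ near $0$.

Given $\eta>0$, choose a small $R'$ with $|(E1)W|\le q_0\eta$ in $D\cap B_{R'}$. Lemma 2.2 gives $|w|\le\eta+C_\eta m$ there. Therefore $w\to0$ at $0$.

If $E\in\mathrm{Op}(r^\sigma)$, then $|(E1)W|\le Cm$, and Lemma 2.2 gives $|w|\le Cm$. Now apply (S). ∎

*Proof of Theorem C.* Take $P(y)=y$. The first assertion follows from Proposition 4.1 and (6). For the second, Taylor's theorem gives $g-I\in\mathcal O(r^a)$. By Lemma 3.1 and (9), $E\in\mathrm{Op}(r^a)$, so Proposition 4.1 and (6) apply again. ∎

## 5. Linear theory on a thick cone

From now on $D=V$. We identify $V$ with $Z=\mathbb R\times\Sigma$ through $t=-\log r$. The linearized operator is
$$\mathcal Lw:=(\hat\Delta-n)w=\rho^2\xi^{-1}(\partial_t^2-H)(\xi w).$$
For $c=c(\theta)$, put
$$\mathcal L_\gamma c:=e^{\gamma t}\mathcal L(e^{-\gamma t}c)=(\mathcal L+\gamma^2\rho^2)c=\rho^2\xi^{-1}(\gamma^2-H)(\xi c).$$
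In these formulas $H$ acts as a differential operator.

**Lemma 5.1.** *Let $\Sigma_0\subset\Sigma$ be compact. Suppose $z\in C^2$ solves $(\partial_t^2-H)z=F$ on $(t_0-2,t_0+2)\times\Sigma$, with $z/\rho\in L^2$. Suppose $F$ is bounded and vanishes for $\theta\notin\Sigma_0$. Then*
$$\sup_\Sigma|z(t_0,\cdot)|\le CN,\qquad N:=\|z\|_{L^2}+\|F\|_{L^\infty},$$
*where $C$ depends only on $\Sigma$ and $\Sigma_0$.*

*Proof.* Let $J=(t_0-1,t_0+1)$. Interior estimates give $|z|\le CN$ on $J\times\Sigma_0$. Hence
$$(\partial_t^2+\Delta_\theta)z^2\ge2zF\ge-CN^2\quad\text{in }J\times\Sigma .$$

Extend $z$ by zero. We claim that $(\partial_t^2+\Delta_\theta)z^2\ge-CN^2$ in distributions on all of $J\times\mathbb S^{n-1}$. Multiply a nonnegative test function by $\zeta(\rho/\varepsilon-1)$, which has compact support in $\Sigma$. The first two derivatives of this cutoff are $O(\rho^{-2})$ and are supported in $\{\rho\le2\varepsilon\}$. The terms containing them are therefore bounded by $C\int_{\{\rho\le2\varepsilon\}}z^2\rho^{-2}$, which tends to $0$. This proves the claim.

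Thus $z^2+CN^2(t-t_0)^2$ is subharmonic on $J\times\mathbb S^{n-1}$, and the mean value inequality finishes the proof. ∎

Applying the lemma to $e^{-\mu_jt}\phi_j$ shows that $\phi_j$ is bounded. By (S), $\psi_j\in\mathcal O(\rho^\beta)$. Also $\mathcal L(e^{-\mu_jt}\psi_j)=0$.

**Proposition 5.2.** *Let $b>0$. Let $f$ be locally Hölder continuous on $Z$, with $f=0$ for $t\le0$ and $|f|\le Ne^{-bt}$. Then $\mathcal Lw=f$ has a unique bounded solution. There are constants $A_j$, linear in $f$, with $|A_j|\le CN$ and*
$$\Big|w-\sum_{\mu_j<b}A_je^{-\mu_jt}\psi_j\Big|\le CN(1+|t|)^{\iota(b)}e^{-bt}\quad\text{on }Z. \tag{10}$$

*Proof.* Uniqueness follows from Lemma 2.2. We may take $N=1$.

*Outer part.* Choose $\chi\in C_c^\infty(\Sigma)$ with $\chi\ge\max(0,b^2\rho^2-1)$. Then
$$(\mathcal L-\chi)1\le-1,\qquad(\mathcal L-\chi)e^{-bt}=(b^2\rho^2-n-\chi)e^{-bt}\le-e^{-bt}.$$
Solve $(\mathcal L-\chi)w_1=f$ with zero boundary values on a smooth exhaustion of $Z$ by relatively compact domains. These two barriers and interior estimates give, in the limit, a solution on $Z$ with
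$$|w_1|\le\min(1,e^{-bt}).$$
By Lemma 2.2 it is the only bounded solution, so it depends linearly on $f$.

*Inner part.* Put $F=-\rho^{-2}\xi\chi w_1$. This function is compactly supported in $\theta$, and $|F|\le C\min(1,e^{-bt})$. With $F_j(t)=\int_\Sigma F\phi_j$, define
$$z_j(t)=-\frac1{2\mu_j}\int_{\mathbb R}e^{-\mu_j|t-s|}F_j(s)\,ds,\qquad z=\sum_jz_j\phi_j .$$
Minkowski's inequality gives
$$\|H^{1/2}z(t)\|_{L^2}\le\tfrac12\int e^{-\mu_1|t-s|}\|F(s)\|_{L^2}\,ds\le C .$$
In particular, $\|z(t)/\rho\|_{L^2}\le C$. Since $z_j''-\mu_j^2z_j=F_j$, the function $z$ solves $(\partial_t^2-H)z=F$ in distributions, and hence classically. By Lemma 5.1 it is bounded. Therefore $w=w_1+z/\xi$ is the bounded solution of $\mathcal Lw=f$.

*Expansion.* We treat three groups of modes.

- For $\mu_j<b$, put $A_j=-\frac1{2\mu_j}\int_{\mathbb R} e^{\mu_js}F_j(s)\,ds$. The integral converges, and
$$z_j(t)-A_je^{-\mu_jt}=\frac1{\mu_j}\int_t^\infty\sinh(\mu_j(s-t))F_j(s)\,ds=O(e^{-bt}).$$
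- For $\mu_j=b$, the definition of $z_j$ gives $|z_j|\le C(1+|t|)e^{-bt}$.
- Let $\mu_+$ be the least $\mu_j$ greater than $b$. Then
$$\Big\|\sum_{\mu_j>b}z_j(t)\phi_j\Big\|_{L^2}\le C\int e^{-\mu_+|t-s|}e^{-bs}\,ds\le Ce^{-bt}.$$

So $z-\sum_{\mu_j<b}A_je^{-\mu_jt}\phi_j$ has $L^2(\Sigma)$ norm at most $C(1+|t|)^{\iota(b)}e^{-bt}$. It solves the same equation as $z$, and Lemma 5.1 makes the bound pointwise. Since $1/\xi$ is bounded, (10) follows. ∎

**Corollary 5.3.** *If $b>0$, $w\in\mathcal O(1)$ and $\mathcal Lw\in\mathcal O(e^{-bt})$, then there are constants $A_j$ with*
$$w-\sum_{\mu_j<b}A_je^{-\mu_jt}\psi_j\in\mathcal O(t^{\iota(b)}e^{-bt}).$$

*Proof.* Apply Proposition 5.2 to the bounded function $\zeta(t-T)w$ for a large $T$, and then use (S). ∎

Let $\mathcal B$ be the algebra of smooth functions $c$ on $\Sigma$ such that $\rho^l|\nabla^lc|$ is bounded for all $l\ge0$. These are the functions of $\theta$ that lie in $\mathcal O(1)$. We write elements of the polynomial ring $\mathcal B[t]$ as $c=\sum_kc_kt^k$. Fix $\nu\in(0,1)$ with $\nu\rho|\Delta_\theta\rho|\le1$, and put $\tau=\beta+\nu$.

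**Lemma 5.4.** *Let $\gamma>0$ and $f\in\mathcal B[t]$, and consider the equation*
$$\mathcal L(e^{-\gamma t}c)=e^{-\gamma t}f,\qquad c\in\mathcal B[t]. \tag{11}$$

*(a) There is a solution with $\deg c\le\deg f+\iota(\gamma)$.*

*(b) The solutions for $f=0$ are exactly the elements of $\mathcal E_\gamma$.*

*(c) If $f_k\in\rho^\tau\mathcal B$ for all $k\ge k_0$, then every solution has $c_k\in\rho^\tau\mathcal B$ for all $k\ge k_0$.*

*Proof.* With $\mathcal L_\gamma$ acting on coefficients, (11) reads
$$\mathcal L_\gamma c-2\gamma\rho^2\partial_tc+\rho^2\partial_t^2c=f. \tag{12}$$

(a) Let $f_Jt^J$ be the leading term of $f$. Choose $\chi$ as in the proof of Proposition 5.2, with $b=\gamma$. Exhaustion and the barrier $1$ give a bounded $v_1$ with $(\mathcal L_\gamma-\chi)v_1=f_J$.

Put $F=-\rho^{-2}\xi\chi v_1$, and let $\phi$ be its orthogonal projection onto $\ker(H-\gamma^2)$. Solve $(\gamma^2-H)z=F-\phi$ in the domain of $H$. Then
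$$(\partial_t^2-H)\Big[e^{-\gamma t}\Big(z-\frac{t\phi}{2\gamma}\Big)\Big]=e^{-\gamma t}F,$$
so Lemma 5.1 at $t_0=0$ shows that $z$ is bounded.

The functions $v=v_1+z/\xi$ and $\psi=-\phi/(2\gamma\xi)\in\mathcal E_\gamma$ satisfy
$$\mathcal L_\gamma v-2\gamma\rho^2\psi=f_J,$$
and $v\in\mathcal B$ by (S). Thus $t^Jv+t^{J+1}\psi/(J+1)$ solves (12) up to an element of $\mathcal B[t]$ of degree less than $J$, which vanishes if $J=0$. Conclude by induction on $J$.

(b) Apply Corollary 5.3 to $e^{-\gamma t}c$ with $b=\gamma+1$, and compare expansions as $t\to\infty$ for each fixed $\theta$.

(c) By (12), descending induction on $k$, and (S), it suffices to prove the following: a bounded $v(\theta)$ with $\mathcal L_\gamma v=O(\rho^\tau)$ is $O(\rho^\tau)$. On $G=\{\gamma\rho<1\}$ we have
$$\mathcal L_\gamma\rho^\tau=\rho^\tau\big[\nu\rho\Delta_\theta\rho+\nu(\nu-1)|\nabla\rho|^2+(\gamma^2-\beta^2)\rho^2-p\kappa\big]\le-\rho^\tau,$$
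because $p\kappa\ge15/4$. Apply Lemma 2.2 in $G$, with $M=\mathcal L+\gamma^2\rho^2$, to $\pm v-C\rho^\tau$. ∎

The last lemma of this section extends [SW, Proposition 4.5] beyond Lipschitz cones. It is needed only for the comparison in §1.

**Lemma 5.5.** *We have $\mu_1\ge1$, with strict inequality unless $V$ is the complement of a ray in $\mathbb R^3$.*

*Proof.* For $n\ge4$ we have $\mu_1>\beta\ge1$. Let $n=3$ and pick a unit vector $e\notin\Sigma$. A subscript $0$ will refer to the cone $V_0=\mathbb R^3\setminus[0,\infty)e$.

For $s>0$, the function $u_{V_0}(\cdot-se)$ is a solution in $V_0$, so it is at most $u_{V_0}$. Hence $\partial_eu_{V_0}$ is a nonnegative solution of the linearized equation. It is nonzero at $-e$, so it is positive everywhere. Writing it as $r^{-\beta-1}\phi(\theta)$ gives $H_0\phi=\phi$ pointwise. For $f\in C_c^\infty(\Sigma)$, therefore,
$$\langle(H-1)f,f\rangle=\int\phi^2|\nabla(f/\phi)|^2+p\kappa\int(\rho^{-2}-\rho_0^{-2})f^2 .$$
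By density, $\mu_1^2-1\ge p\kappa\int(\rho^{-2}-\rho_0^{-2})\phi_1^2$. Maximality of $u_V$ gives $\rho\le\rho_0$. If $V\ne V_0$, then $\rho<\rho_0$ near a point of $\partial\Sigma\setminus\{e\}$, so the integral is positive. ∎

## 6. Proof of Theorem A

### The structure of the equation

Taylor expansion gives
$$L_{P^*g}-\Delta=\sum_{1\le k\le a}\Lambda_k+\Lambda_* .$$
Here the coefficient of $\partial^\alpha$ in $\Lambda_k$ is a homogeneous polynomial of degree $k-2+|\alpha|$, and is zero if this degree is negative. The coefficient of $\partial^\alpha$ in $\Lambda_*$ lies in $\mathcal O(r^{a-2+|\alpha|})$. Using Lemma 3.1 with $\omega=Cr^a$, together with (9) and $d\le r$, we obtain
$$E=\sum_{1\le k\le a}e^{-kt}E_k+E_*,\qquad E_*\in\mathrm{Op}(e^{-at}). \tag{13}$$
Each $E_k=r^{-k}u_V^{-p}\Lambda_k(u_V\,\cdot)$ lies in $\mathrm{Op}(1)$ and commutes with translations in $t$. By the Leibniz rule, for $c\in\mathcal B$,
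$$e^{\gamma t}E_k(e^{-\gamma t}t^jc)\in\mathcal B[t]\quad\text{has degree at most }j, \tag{14}$$
and its coefficients lie in $\rho^\tau\mathcal B$ if $c$ does.

Put $\sigma=\min(a,\frac14)$, and note that $\min\mathcal I>\frac12$. By Proposition 4.1, $w=W-1\in\mathcal O(e^{-\sigma t})$. Equation (8) reads
$$\mathcal Lw=\mathcal N(w):=\kappa\big[(1+w)^p-1-pw\big]-E(1+w). \tag{15}$$
For two small functions $v,v'$ we have $\mathcal N(v)-\mathcal N(v')=E'(v-v')$, where
$$E'=p\kappa\int_0^1\big[(1+sv+(1-s)v')^{p-1}-1\big]ds-E. \tag{16}$$
If $v,v'\in\mathcal O(e^{-\sigma t})$, then $E'\in\mathrm{Op}(e^{-\sigma t})$.

### Formal solutions

Let $0<b\le a$, and consider
$$S=\sum_{\gamma\in\mathcal I,\ \gamma\le b}e^{-\gamma t}c_\gamma,\qquad c_\gamma=\sum_kc_{\gamma,k}t^k\in\mathcal B[t].$$
Set $c_0=1$, and $c_\gamma=0$ for $\gamma\notin\mathcal I\cup\{0\}$. By (13) and Taylor's formula,
$$\mathcal N(S)-\sum_{\gamma\in\mathcal I,\ \gamma\le b}e^{-\gamma t}N_\gamma\in\mathcal O(e^{-bt}),$$
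where $N_\gamma\in\mathcal B[t]$ is the finite sum
$$N_\gamma=\kappa\sum_{l\ge2}\binom pl\sum_{\substack{\gamma_1+\dots+\gamma_l=\gamma\\ \gamma_i\in\mathcal I}}c_{\gamma_1}\cdots c_{\gamma_l}-\sum_{1\le k\le\gamma}e^{(\gamma-k)t}E_k\big(e^{-(\gamma-k)t}c_{\gamma-k}\big). \tag{17}$$
Note that $N_\gamma$ involves only those $c_{\gamma'}$ with $\gamma'<\gamma-\frac12$.

Call $S$ a *formal solution of order $b$* if $\mathcal L(e^{-\gamma t}c_\gamma)=e^{-\gamma t}N_\gamma$ for all $\gamma\in\mathcal I$ with $\gamma\le b$. In that case
$$\mathcal LS-\mathcal N(S)\in\mathcal O(e^{-bt}). \tag{18}$$
By Lemma 5.4(a,b) and induction on $\gamma$, each choice of the data $\Pi_\mu c_{\mu,0}\in\mathcal E_\mu$, $\mu\le b$, determines exactly one formal solution of order $b$. Its coefficients depend polynomially on the data.

Every formal solution has properties 2 and 3 of Theorem A, again by induction on $\gamma$.

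*Property 2.* Degrees can rise only at points of $\mathcal M$. This gives $k_\gamma=0$ for $\gamma<\mu_1$, and $k_{\mu_1}\le1$. Now suppose $\mu_1>1$. For $1<\gamma<2$ we have $N_\gamma=0$, so $c_\gamma\in\mathcal E_\gamma$. For $\gamma\ge2$, the induction hypothesis and (14) show that every term of (17) has degree at most $\gamma-2$. Hence $\deg c_\gamma\le\gamma-1$.

*Property 3.* Suppose $\gamma\notin\mathbb N$ or $k\ge1$. Every contribution to the coefficient of $t^k$ in (17) then contains some $c_{\gamma',k'}$ with $\gamma'\in\mathcal I$ and either $\gamma'\notin\mathbb N$ or $k'\ge1$. So this coefficient lies in $\rho^\tau\mathcal B$, and Lemma 5.4(c) applies.

### The iteration

We claim that for each $b\in[\sigma,a]$ there is a formal solution $S$ of order $b$ with
$$w-S\in\mathcal O(t^{\iota(b)}e^{-bt}). \tag{19}$$
For $b=\sigma$, take $S=0$.

Assume (19), and let $b<b'\le\min(a,b+\sigma/2)$. Extend $S$ to a formal solution $S'$ of order $b'$ by setting the new data equal to zero. Then $w-S'\in\mathcal O(te^{-bt})$. By (15), (16) and (18),
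$$\mathcal L(w-S')\in\mathcal O(te^{-(b+\sigma)t})+\mathcal O(e^{-b't})=\mathcal O(e^{-b't}).$$
Corollary 5.3 gives constants $A_j$ with
$$w-S'-\sum_{\mu_j<b'}A_je^{-\mu_jt}\psi_j\in\mathcal O(t^{\iota(b')}e^{-b't}).$$
Since $w-S'=O(te^{-bt})$, we have $A_j=0$ whenever $\mu_j<b$.

Add the remaining terms to $S'$. They lie in $\ker\mathcal L$. They also leave every $N_\gamma$ with $\gamma\le b'$ unchanged, because $b'-\frac12<b$. The result is therefore a formal solution of order $b'$ satisfying (19) with $b'$ in place of $b$.

After finitely many steps we reach $b=a$. If $a\in\mathcal M$, the datum at $a$ is zero by construction, so only the data with $\mu<a$ enter. By (6), $u\circ\Phi/u_V=1+w+O(r^a)$. This proves (2) and property 1.

Finally, the constants in §§2–4 depend on $u$ only through $U$. At each step of the iteration, Proposition 5.2 bounds the new data in terms of the previous constants. Since the coefficients are polynomials in the data, all bounds have the same uniformity. ∎

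## 7. Proof of Theorem B

**Part 1.** Choose $b\in[\sigma,a]\setminus\mathcal M$ larger than every $\mu_j<a$. Let $S$ be the formal solution of order $b$ with the prescribed data. For $k=0,2$, let $X^k$ be the Banach space with norm
$$\|f\|_k=\sup_{y\in V}|y|^{-b}\,\|f(y+d(y)\,\cdot)\|_{C^{k,1/2}(B_{1/4})}.$$
For $f\in X^0$ vanishing on $\{t\le0\}$, let $\mathcal Gf$ be the function inside the absolute value in (10). Then $\mathcal G$ is linear and $\mathcal L\mathcal Gf=f$. Schauder estimates give $\|\mathcal Gf\|_2\le C\|f\|_0$.

For large $T$, define
$$\mathcal Tz=\mathcal G\big[\zeta(t-T)\big(\mathcal N(S+z)-\mathcal LS\big)\big].$$
By (18), $\|\mathcal T0\|_2\le K/2$ for some $K$ independent of $T$. By (16), if $\|z\|_2,\|z'\|_2\le K$, then
$$\|\mathcal Tz-\mathcal Tz'\|_2\le C_Ke^{-\sigma T}\|z-z'\|_2 .$$
For $T$ large, $\mathcal T$ is therefore a contraction of the ball $\{\|z\|_2\le K\}$ into itself. Let $z$ be its fixed point.

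The function $W=1+S+z$ solves (8) for $t>T+1$. It is smooth there and tends to $1$ uniformly. Hence $u=(u_VW)\circ\tilde\Phi^{-1}$ solves (1) in $\Omega$ near $0$. It satisfies $u\ge c\ell^{-\beta}$, so it is complete. By (6), $u\circ\Phi/u_V=1+S+O(r^b)$, so $u$ has the prescribed data.

**Part 2.** Let $w,w'$ correspond to $u,u'$. Their formal solutions agree below order $\mu_1$, and at order $\mu_1$ they differ by an element of $\mathcal E_{\mu_1}=\mathbb R\psi_1$. So for some $A\in\mathbb R$ and some $\gamma\in(\mu_1,a)$,
$$z:=w-w'=Ae^{-\mu_1t}\psi_1+o(e^{-\gamma t}). \tag{20}$$
By (16), the function $z\ge0$ solves $(\mathcal L-E')z=0$ with $E'\in\mathrm{Op}(e^{-\sigma t})$. By the strong maximum principle, $z>0$ for large $t$.

Put $\underline z=e^{-\gamma t}(\psi_1-\eta)$, where $0<\eta<\sup\psi_1$. If $\eta$ is small, then
$$e^{\gamma t}\mathcal L\underline z=(\gamma^2-\mu_1^2)\rho^2\psi_1+\eta(n-\gamma^2\rho^2)\ge\eta .$$
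Indeed, this is clear where $\gamma^2\rho^2\le2$, and on the compact set $\{\gamma^2\rho^2\ge2\}$ the first term has a positive lower bound.

Hence, for large $T$, we have $(\mathcal L-E')\underline z\ge0$ on $\{t>T\}$, and $\mathcal L-E'$ satisfies the hypotheses of Lemma 2.2 there. The set $\{\psi_1\ge\eta\}$ is compact in $\Sigma$, so $\varepsilon\underline z\le z$ on $\{t=T\}$ for some $\varepsilon>0$. Lemma 2.2 gives $z\ge\varepsilon\underline z$ for all $t>T$. At a point where $\psi_1>\eta$, this is compatible with (20) only if $A>0$. Since $a>\mu_1$, (6) transfers the conclusion from $\tilde\Phi$ to $\Phi$. ∎
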